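\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Optical-dose limits of controlled interferometry with single-NV centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nitrogen-vacancy (NV) thermometer in a living sample may use only a limited number of optical pulses. Under Markovian dephasing, numerically optimized control of one spin transition was recently found to raise the Fisher information per shot to at most $1.60$ times the Ramsey value. Here we show that the third spin level removes this ceiling. An explicit smooth drive on both transitions gives a gain of $2.0$ at the same coherence times and photon budget, which is provably more than any control of one transition can give. We then add an ideal, initially unpolarized quantum memory and determine the optimal Fisher information of $N$ optical pulses, including the leading constant. It is $NT_2^2(\ln2)/2$ for two levels without longitudinal relaxation, and $[T_2N\ln3/(2\ln N)]^2$ for three levels whenever $T_1\ge N^2T_2$. The information per optical pulse of the spin triplet is therefore unbounded, although signal and noise have the same generator. The upper bounds hold for all adaptive protocols, memory sizes and interrogation times.
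\end{abstract}

\maketitle

\section{Introduction}

Nitrogen-vacancy (NV) centers can measure temperature inside living cells~\cite{kucsko}, and a hydrogel that moves a nearby nanomagnet amplifies their response to several MHz per kelvin~\cite{zhang}. Every initialization and readout illuminates the sample. When this illumination is the limiting resource, a protocol should be judged by the information it obtains per optical pulse.

Coherent control improves this quantity. Hecht \textit{et al.}\ obtain a Fisher-information gain of $1.19$ over Ramsey interferometry when dephasing dominates~\cite{hecht}. Tamer, Zeytino\u{g}lu and M\"ustecapl{\i}o\u{g}lu optimize pulse sequences for a hydrogel--NV thermometer with $T_1=50T_2$, and find numerically that the gain saturates at $1.60$~\cite{tamer}. They mention a nuclear-spin memory as a possible extension and leave it open. Both works use two spin levels.

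In this work we use all three levels of the NV ground state. We first construct a microwave drive with a gain of $2.0$ at the parameters of Ref.~\cite{tamer}. It needs one initialization, one readout and no ancilla. We then find the ultimate limit for $N$ optical pulses in the presence of a memory, charging the polarization of that memory to the optical budget. With two levels the gain over ideally read out Ramsey shots cannot exceed $2.57$ under pure dephasing. With three levels the optimal gain grows as $2.23\,N/\ln^2N$. A constant-factor improvement thus becomes a change of scaling with the dose.

Section~\ref{sec:model} gives the model, and Sec.~\ref{sec:methods} the related work and figures of merit. Section~\ref{sec:results} states the results and Sec.~\ref{sec:conclusion} concludes. The appendices contain the proofs. All new numerical values are evaluations of closed formulas.

\section{Model}
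\label{sec:model}

\subsection{Hamiltonian and decoherence}

Near the operating temperature $T_0$ the transducer produces a Zeeman detuning $\omega=\kappa(T-T_0)$. We estimate $\omega$ at $\omega=0$. Multiplying by $\kappa^2$ gives the Fisher information about temperature. In the rotating frame, an electron spin with $\nu$ active levels obeys
\begin{align}
\dot\rho={}&-i[\omega Z+H_c(t),\rho]-\gamma[Z,[Z,\rho]]\nonumber\\
&-\frac1{T_1}\Big(\rho-\frac{\openone}{\nu}\otimes\Tr_e\rho\Big),
\label{eq:master}
\end{align}
where $\gamma=1/T_2-1/T_1>0$ and $\Tr_e$ traces out the electron. The generator is $Z=\sigma_z/2$ for $\nu=2$ and $Z=S_z$ for $\nu=3$. The control $H_c$ is arbitrary and may include instantaneous pulses.

For $\nu=2$ this is the Bloch model of Ref.~\cite{tamer}, where $T_2$ is written $T_2^*$. We omit the thermal polarization and the temperature dependence of the rates, both found there to be negligible. For $\nu=3$ the dephasing is magnetic and we take the relaxation rates between all levels to be equal. Both transitions $|0\rangle\leftrightarrow|{\pm1}\rangle$ then have coherence time $T_2$, and population differences decay in the time $T_1$.

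\subsection{Initialization and measurement}

An optical pulse measures $Z$, reports a noisy function of the outcome, and leaves the electron in $|0\rangle$. For fluorescence readout the report is a Poisson count of mean $n_0$ for $|0\rangle$ and $n_1<n_0$ otherwise. The pulse that ends one shot initializes the next, so $N$ pulses give $N-1$ shots.

\subsection{Quantum memory}

From Sec.~\ref{sec:memory} on, $H_c$ may also act on a memory of any finite dimension. The memory has no noise, does not feel the signal and is not disturbed by light. Electron and memory start maximally mixed, so all polarization must come from optical pulses. Controls and waiting times may depend on earlier reports.

\section{Methods}
\label{sec:methods}

\subsection{Relation to other frameworks}

Storing spin order along the longitudinal axis is the principle of the relaxation-optimized pulse elements (ROPE) of Khaneja \textit{et al.}~\cite{khaneja}. The optimal two-level slope in Sec.~\ref{sec:bench} is the strong-relaxation limit of their solution, including its three stages and its factor $e/2$. We use it only as a benchmark. Double-quantum Ramsey interferometry~\cite{barry} also involves the third level, but under Eq.~(\ref{eq:master}) it doubles the signal, quadruples the dephasing rate and so loses sensitivity.

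Zhou proved that the Fisher information of an ancilla-free dephasing qubit under unital control is bounded by a constant~\cite{zhou24}. Purity loss and work have been related to precision in Refs.~\cite{modi,lipka}, and entropy accumulation is known to limit error correction without fresh ancillas~\cite{benor}. Our memory protocol is an approximate error-correcting code of the kind introduced by Zhou and Jiang~\cite{zhoujiang}, who optimize the information per unit time with unlimited recovery operations. Here the resets are the counted resource. The matching upper bound continues the dynamics to complex detuning and uses local versions of the classical Fej\'er--Riesz and Bernstein arguments~\cite{boas}.

\subsection{Fisher information and gain ratios}

For one shot let $p$ be the final population of $|0\rangle$, and let $z=2p-1$ and $\chi=|\partial_\omega z|$. Ideal binary readout and photon counting give
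\begin{equation}
F=\frac{\chi^2}{1-z^2},\qquad
F_{\rm ph}=\frac{\bar n_0C^2\chi^2}{1+Cz},
\label{eq:fisher}
\end{equation}
with $\bar n_0=(n_0+n_1)/2$ and $C=(n_0-n_1)/(n_0+n_1)$. Optimized Ramsey interferometry has $z=0$ and $\chi=T_2/e$. As in Ref.~\cite{tamer} we use it as the baseline:
\begin{equation}
G_\chi=e\chi/T_2,\qquad G_F=e^2F/T_2^2 .
\end{equation}
With a memory, $F_N^{(\nu)}$ denotes the Fisher information of the complete record of $N$ optical pulses, maximized over all protocols, durations and memory dimensions.

\section{Results}
\label{sec:results}

\subsection{Two-level benchmark}
\label{sec:bench}

Let $\epsilon=T_2/T_1\le1/2$. Every single-shot two-level protocol, of any depth and duration, satisfies
\begin{equation}
\chi\le\frac1{2\gamma}\Big(\frac{2\epsilon}{e}\Big)^{\epsilon/(1-\epsilon)},
\qquad F\le\frac1{4\gamma^2}.
\label{eq:bench}
\end{equation}
The first bound is tight (Appendix~\ref{app:bench}). The second is proved in Appendix~\ref{app:entropy}. At $\epsilon=0.02$ the optimal slope gain is $1.272$, compared with $1.267$ at depth $20$ in Ref.~\cite{tamer}. Deeper sequences on one transition therefore add almost nothing to the slope.

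\subsection{Two-transition drive}

The building block is a drive on one transition with an adjustable working point. Choose $0<c<1$ and $0<g<(1-c^2)/2$. Let $u(t)$ decrease from $g$ to $-g$ according to $\dot u=-2\gamma f^2$, where
\begin{equation}
\begin{aligned}
h&=\sqrt{u^2+c^2},& f&=\sqrt{1-g-h},\\
x&=\sqrt{h+u},& y&=\sqrt{h-u}.
\end{aligned}
\label{eq:path}
\end{equation}
Rotate $|0\rangle$ to the Bloch vector $(f,0,x)$, apply the Rabi vector
\begin{equation}
\bm\Omega(t)=\frac\gamma h\,(fy,\;fx,\;c),
\label{eq:drive}
\end{equation}
and finally rotate $(0,f,y)$ to $|0\rangle$. Under pure dephasing this stage has $z=c$ and $\chi=g/\gamma$. With $a=1-g$, its duration $t_s$ is given by
\begin{align}
\gamma t_s={}&\frac{2a}{\sqrt{a^2-c^2}}\operatorname{artanh}
\bigg[\sqrt{\frac{a+c}{a-c}}\,\frac{g}{c+\sqrt{c^2+g^2}}\bigg]\nonumber\\
&-\operatorname{arsinh}(g/c).
\label{eq:duration}
\end{align}

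The protocol applies this stage to $|0\rangle\leftrightarrow|{-1}\rangle$ and then its mirror image to $|0\rangle\leftrightarrow|{+1}\rangle$, with no light in between. With $\mu=e^{-2t_s/T_1}$, the exact response is (Appendix~\ref{app:drive})
\begin{equation}
p=\mu\frac{(1+c)^2}4+\frac{1-\mu}3,\qquad
\chi=\frac{\mu(1+c)g}{\gamma}.
\label{eq:response}
\end{equation}
The bias $c$ reduces the allowed $g$ only at second order, while it increases the factor $1+c$ at first order. This is the source of the improvement.

For $T_1=50T_2$ take $c=1/4$ and $g=9/20$. Then $\gamma t_s=3.044$, $\mu=0.8832$, $p=0.3839$ and $\chi=0.5069\,T_2$, so that
\begin{equation}
G_\chi=1.378,\qquad G_F=2.007 .
\label{eq:two}
\end{equation}
Both values exceed the two-level bounds (Table~\ref{tab:gain}). For $T_1=\infty$, the choice $c=1/3$ and $g\to4/9$ gives $\chi\to16T_2/27$. This is within a factor $8/9$ of the bound $\chi\le2/(3\gamma)$, which holds for every single-shot three-level protocol without memory.

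\begin{table}[t]
\caption{Single-shot gains over optimized Ramsey interferometry, without a memory.}
\label{tab:gain}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&\multicolumn{2}{c}{$T_1=50T_2$}&\multicolumn{2}{c}{$T_1=\infty$}\\
Protocol&$G_\chi$&$G_F$&$G_\chi$&$G_F$\\ \hline
Stabilized coherence~\cite{hecht}&&&1.09&1.19\\
Depth 20~\cite{tamer}&1.267&1.604&&\\
Two-level upper bound&1.273&1.924&1.360&1.848\\
Two-transition drive&1.378&2.007&1.611&2.627
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Photon budget and duty cycle}

The protocol of Eq.~(\ref{eq:two}) delivers the same optical dose as a Ramsey shot. For the contrast $C=0.2$ of Ref.~\cite{tamer}, Eq.~(\ref{eq:fisher}) gives a photon-counting gain of $1.99$. At $T_2=2\,\mu$s the drive lasts $12.4\,\mu$s and its transverse Rabi frequency stays below $2\pi\times0.13$~MHz.

With an overhead of $100\,\mu$s and $50$~ns for each of the four hard pulses, the gain in information rate is $1.82$, compared with $1.53$ in Ref.~\cite{tamer}. With the fast overhead of $2.3\,\mu$s, the full gain carries over to the rate once the dose limit imposes a cycle of at least $15\,\mu$s. With fast readout and no dose limit, this long sequence is worse than Ramsey.

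\subsection{Dose limit with a memory}
\label{sec:memory}

Our main result is the optimal information of $N$ optical pulses as $N\to\infty$. For two levels and $T_1=\infty$,
\begin{equation}
F_N^{(2)}=[1-o(1)]\,\frac{N\ln2}{2\gamma^2}.
\label{eq:main2}
\end{equation}
For three levels and any $T_1\ge N^2T_2$,
\begin{equation}
F_N^{(3)}=[1+o(1)]\Big(\frac{N\ln3}{2\gamma\ln N}\Big)^2 .
\label{eq:main3}
\end{equation}
The upper bounds hold for every $T_1$ and even for perfect readout. The lower bounds need only photon counting with fixed $n_0>n_1$. Equation~(\ref{eq:main2}) is proved in Appendix~\ref{app:entropy}, and Eq.~(\ref{eq:main3}) in Appendices~\ref{app:code} and~\ref{app:upper}.

Relative to $N$ perfectly read out Ramsey shots, the gains are $e^2(\ln2)/2\simeq2.56$ and $(e\ln3/2)^2N/\ln^2N$. The temperature uncertainty allowed by the Cram\'er--Rao bound falls as $N^{-1/2}$ for two levels and as $(\ln N)/N$ for three.

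\subsection{Mechanism}

For two levels, each nat of entropy produced by dephasing yields at most $1/(2\gamma^2)$ of Fisher information, and an optical pulse removes at most $\ln2$ nats.

The triplet evades this exchange rate through the states
\begin{equation}
|\psi_\pm\rangle=\sqrt{1-\varepsilon}\,|0\rangle+\sqrt\varepsilon\,|{\pm1}\rangle .
\label{eq:code}
\end{equation}
They have opposite means of $S_z$ and the same small variance. Dephasing errors are therefore rare and do not reveal the sign. If a memory qubit controls the sign and the errors are corrected, the qubit gains on average a phase $\omega/\gamma$ per error, and these phases add coherently. For $\varepsilon=1/N$, recording when an error occurred takes about $2\ln N$ nats. The pulses clear $N\ln3$ nats of memory, which is room for $N\ln3/(2\ln N)$ errors.

\subsection{Relation to precision bounds}

Parallel Markovian dephasing limits the Fisher information acquired in a time $t$ to $t/(2\gamma)$~\cite{escher,sekatski}. Equation~(\ref{eq:main3}) respects this limit, since the protocol runs for a time of order $N^2T_2/\ln N$. The nearly quadratic scaling is in the optical dose, and it is paid for with time spent in the dark.

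\section{Conclusion}
\label{sec:conclusion}

Driving both NV transitions raises the per-shot Fisher-information gain from $1.60$ to $2.0$ at unchanged coherence times and optical dose. With a memory, the optimal information grows linearly with the dose for two levels and almost quadratically for three, with the constants in Eqs.~(\ref{eq:main2}) and~(\ref{eq:main3}).

All results concern local estimation under Eq.~(\ref{eq:master}) with ideal, transition-selective control. The memory protocol needs a large noiseless register and a long $T_1$. It describes a fundamental limit and does not apply at $T_1=50T_2$. Two questions remain open: the optimum with a memory at fixed $T_1/T_2$, and the exact single-shot triplet slope, which for $T_1=\infty$ lies between $16T_2/27$ and $2T_2/3$.

\appendix

\section{Optimal two-level slope}
\label{app:bench}

Without a memory the last term of Eq.~(\ref{eq:master}) commutes with the others. It multiplies the traceless part of the state by $e^{-t/T_1}$, so it suffices to treat pure dephasing. We set $\gamma=1$.

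Let $\bm r(s)$ be the Bloch vector and $\bm m(s)$ the readout direction propagated backward from the final time $t$. With $P$ the transverse projector, at $\omega=0$ we have
\begin{gather}
\dot{\bm r}=\bm\Omega\times\bm r-P\bm r,\qquad
\dot{\bm m}=\bm\Omega\times\bm m+P\bm m,\label{eq:bloch}\\
z=\bm m\cdot\bm r,\qquad
\partial_\omega z=\int_0^t\bm m\cdot(\bm e_z\times\bm r)\,ds.\label{eq:slope}
\end{gather}
Thus $\chi\le\int f\tilde f\,ds$, where $f=|P\bm r|$ and $\tilde f=|P\bm m|$.

For $t\ge1/2$ define $\ell\in(0,1/2]$ by $\ell-\ln2\ell=t$, and put $\tau=(t-\ell)/2$, so that $e^{-2\tau}=2\ell$. Let $w(s)$ be $e^{2s-t}$ clipped to $[e^{-\ell},e^\ell]$. Define a continuous function $A$ by
\[
\frac Aw=\begin{cases}
1,&s\le\tau,\\
1-2(s-\tau),&\tau\le s\le t-\tau,\\
1-e^{-2(t-s)},&s\ge t-\tau .
\end{cases}
\]
Then $0\le A\le w$, $A(t)=0$ and $\dot A=-2(w-A)$, so
\[
-\tfrac12\tfrac{d}{ds}\big(A|\bm r|^2\big)=(w-A)|\bm r|^2+Af^2\ge wf^2 .
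\]
Hence $\int wf^2\le e^{-\ell}/2$. Since $w(t-s)=1/w(s)$, time reversal gives the same bound for $\int\tilde f^2/w$. The Cauchy--Schwarz inequality yields $\chi\le e^{-\ell}/2$. For $t<1/2$ the choice $w=e^{2s-t}$, $A=2(t-s)w$ gives the Ramsey value $te^{-t}$.

Equality holds for $f(s)=\tilde f(t-s)=e^{-|s-\tau|}/\sqrt{2-2\ell}$. To realize it, tip $\bm r$ onto the $x$ axis during $[0,\tau]$ by a drive about $y$, with $\bm m$ along $y$. Then evolve freely, and tip $\bm m$ toward the pole during $[t-\tau,t]$ by a drive about $x$. This sequence has $z=0$.

Restoring $\gamma$ and $T_1$ gives $\chi=e^{-\ell-t/T_1}/(2\gamma)$ with $\gamma t=\ell-\ln2\ell$. The maximum is at $\ell=\epsilon$, which is the first bound in Eq.~(\ref{eq:bench}).

\section{Response of the two-transition drive}
\label{app:drive}

Again set $\gamma=1$ and omit relaxation. The condition $g<(1-c^2)/2$ ensures $f>0$ for $|u|\le g$. Equation~(\ref{eq:path}) gives $xy=c$ and
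\[
\dot f=fu/h,\qquad\dot x=-f^2x/h,\qquad\dot y=f^2y/h .
\]
Substitution shows that $\bm r=(f,0,x)$ and $\bm m=(0,f,y)$ solve Eq.~(\ref{eq:bloch}) with the drive~(\ref{eq:drive}). Also $|\bm r|=1$ at $u=g$ and $|\bm m|=1$ at $u=-g$. By Eq.~(\ref{eq:slope}), $z=c$ and $\partial_\omega z=\int f^2ds=g$. The duration is $\int_0^gdu/f^2$, and the substitution $u=c\sinh\vartheta$ gives Eq.~(\ref{eq:duration}).

While one transition of the triplet is driven, the corresponding $2\times2$ block of $\rho$ obeys a closed two-level equation. The first stage leaves a population $p_1(\omega)$ in $|0\rangle$, with $p_1(0)=(1+c)/2$ and $p_1'(0)=g/2$, and leaves $|{+1}\rangle$ empty. The second block therefore starts as $p_1|0\rangle\langle0|$. Its detuning has the opposite sign, which we compensate by reflecting the stage in the $xz$ plane. This reverses $\Omega_x$, $\Omega_z$ and $m_y$. The final population is $p_1^2$, and including relaxation gives Eq.~(\ref{eq:response}).

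For the upper bound, let $M(s)$ be the backward-propagated projector on $|0\rangle$. The eigenvalue differences $j$ of $S_z$ satisfy $|j|\le j^2$, so
\[
|\partial_\omega p|=\Big|\int\Tr M[Z,\rho]\,ds\Big|
\le\int\|[Z,M]\|_2\,\|[Z,\rho]\|_2\,ds .
\]
The integral $2\int\|[Z,\rho]\|_2^2ds$ is the decrease of $\Tr\rho^2$, which is at most $2/3$. The same holds for $M$. Hence $\chi=2|\partial_\omega p|\le2/3$.

\section{Entropy bound for two levels}
\label{app:entropy}

\subsection{Upper bound}

We may assume that all states have full rank. Indeed, mix the reset state with a small multiple of the identity. As the admixture vanishes, the record probabilities and their derivatives converge, and Fatou's lemma transfers the bound.

The quantum Fisher information is
$F_Q=\max_L[2\Tr(L\partial_\omega\rho)-\Tr\rho L^2]$, and the maximizer satisfies $\{\rho,L\}=2\partial_\omega\rho$. Control leaves $F_Q$ unchanged and relaxation cannot increase it. Differentiating at the maximizer, as in Ref.~\cite{lu}, gives
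\[
\dot F_Q\le2\Tr\rho X-2\gamma\Tr\rho X^2,\qquad X=i[Z,L].
\]
For two levels $X$ anticommutes with $Z$. Hence $X'=i[Z,X]$ satisfies $X'^2=X^2$ and $X=-i[Z,X']$. The Cauchy--Schwarz inequality in the eigenbasis of $\rho$, with eigenvalues $\rho_j$, gives
\begin{gather*}
(\Tr\rho X)^2=|\Tr[Z,\rho]X'|^2\le Q\Tr\rho X^2,\\
Q=\sum_{jk}\frac{2(\rho_j-\rho_k)^2}{\rho_j+\rho_k}|Z_{jk}|^2 .
\end{gather*}
Therefore $\dot F_Q\le Q/(2\gamma)$. Without a memory, $Q=|P\bm r|^2\le-(2\gamma)^{-1}d|\bm r|^2/dt$. Integration proves the second bound in Eq.~(\ref{eq:bench}).

With a memory, consider the von Neumann entropy $S$. Relaxation is unital and cannot decrease it. Since the logarithmic mean is at most the arithmetic mean,
\[
\dot S\ge\gamma\sum_{jk}(\rho_j-\rho_k)\ln\frac{\rho_j}{\rho_k}\,|Z_{jk}|^2
\ge\gamma Q\ge2\gamma^2\dot F_Q .
\]
This holds on every branch of an adaptive protocol. Let $F_{\rm tot}$ be the quantum Fisher information of record and state together, and let $\bar S$ be the entropy of the conditional state averaged over records. Then $2\gamma^2F_{\rm tot}-\bar S$ cannot increase between pulses.

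A pulse cannot increase $F_{\rm tot}$. If it finds the level $m$ with probability $q_m$ and leaves the memory in $\rho^{(m)}$, then $S(\rho)\le\ln2+\sum_mq_mS(\rho^{(m)})$. By concavity, noise in the report only increases the remaining entropy. So a pulse lowers $\bar S$ by at most $\ln2$. Initially $F_{\rm tot}=0$ and $\bar S$ is maximal, which proves $F_N^{(2)}\le N\ln2/(2\gamma^2)$.

\subsection{Attainability}

We run algorithmic cooling~\cite{schulman} in reverse. Use $k=N-\lceil\sqrt N\rceil$ pulses to polarize $k$ of $M$ memory qubits. A permutation of basis states makes the memory uniform on the $2^{M-k}$ strings with the largest $W=M^{-1/2}\sum_jz_j$, where $z_j=\pm1$. For sufficiently large $M$, the central limit theorem shows that the mean $\bar W$ is at least $[1-o(1)]\sqrt{2k\ln2}$.

Swap each qubit in turn onto the electron, apply the sequence of Appendix~\ref{app:bench} with $\chi\to1/(2\gamma)$, and swap it back. At $\omega=0$ the output string is uniform. So $W$ has unit variance, and its mean has slope $\chi\bar W$.

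Now sort the strings by $W$ with another permutation and read the first $q=\lceil\ln N\rceil$ qubits. Each is copied repeatedly to the electron~\cite{jiang}, and the remaining pulses make the total error probability $o(1)$. The result determines one of $2^q$ quantile bins. For large $M$ the bin mean $W_q$ satisfies $\langle(W-W_q)^2\rangle=o(1)$ at $\omega=0$, also with the readout errors. By the Cauchy--Schwarz inequality and the upper bound just proved, using $W_q$ instead of $W$ changes the slope by $o(\sqrt N/\gamma)$. The Fisher information is at least the squared slope divided by the variance, which proves Eq.~(\ref{eq:main2}).

\section{Three-level protocol with a memory}
\label{app:code}

Fix $0<\delta<1$, put $N'=N-\lceil\sqrt N\rceil-2$, and define
\begin{gather*}
\varepsilon=1/N,\qquad\tau=\varepsilon/\gamma,\\
K=\Big\lfloor\frac{N'\ln3}{\ln(eN^2)}\Big\rfloor,\qquad
n=\Big\lfloor\frac{(1-\delta)KN^2}2\Big\rfloor .
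\end{gather*}
Use $N'+2$ pulses and swaps to polarize a register of $N'$ qutrits, a control qubit and the electron. There are at most $(en/K)^K\le3^{N'}$ strings of $n$ bits with at most $K$ ones, so the register can hold any of them. It starts with the zero string, and the control qubit starts in $(|+\rangle+|-\rangle)/\sqrt2$.

First let $T_1=\infty$, and define the error states
\[
|e_\pm\rangle=\pm\big(\sqrt{1-\varepsilon}\,|{\pm1}\rangle-\sqrt\varepsilon\,|0\rangle\big).
\]
In round $j=1,\dots,n$, do the following, coherently conditioned on the register holding fewer than $K$ ones. Prepare the electron in the state $|\psi_\pm\rangle$ of Eq.~(\ref{eq:code}) selected by the control qubit, and wait a time $\tau$. Then return the electron to $|0\rangle$, writing $0$ in position $j$ for $|\psi_\pm\rangle$ and $1$ for $|e_\pm\rangle$. If the register already holds $K$ ones, the electron stays in $|0\rangle$. Each step maps orthonormal states to orthonormal states, so it extends to a unitary and uses no light.

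Free evolution is $e^{-i\varphi S_z}$, with independent Gaussian phases $\varphi$ of mean $\omega\tau$ and variance $2\varepsilon$. Put $\zeta=e^{-i\varphi}$. Writing $0$ or $1$ multiplies the coherence of the control qubit by
\[
v_0=\big\langle[1+\varepsilon(\zeta-1)]^2\big\rangle,\qquad
v_1=-\varepsilon(1-\varepsilon)\big\langle(\zeta-1)^2\big\rangle,
\]
respectively. Since $\langle\zeta^k\rangle=e^{-k^2\varepsilon-ik\omega\tau}$, the terms of order $\varepsilon^2$ cancel in $v=v_0+v_1$. At $\omega=0$,
\[
v=1+O(\varepsilon^3),\qquad
\partial_\omega v=-2i\varepsilon\tau[1+O(\varepsilon)].
\]
As $n\varepsilon^3\le K/N\to0$, it follows that
\begin{equation}
\partial_\omega v^n=-i[1+o(1)](1-\delta)K/\gamma .
\label{eq:codeslope}
\end{equation}

The actual coherence differs from $v^n$ only through strings with at least $K$ ones. For $|\omega|\le\gamma$ the probability of writing $1$ is
\[
p_e=2\varepsilon(1-\varepsilon)(1-e^{-\varepsilon}\cos\omega\tau)\le2\varepsilon^2,
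\]
and $|v_0|\le1-p_e$, $|v_1|\le p_e$. Since $np_e\le(1-\delta)K$, the Chernoff bound limits the difference to $2e^{-\delta^2K/2}$. Both coherences have second derivatives bounded by $(2n\tau)^2$, a polynomial in $N$. By Taylor's formula, their first derivatives at $0$ differ by $o(1/\gamma)$. Thus $\sigma_y$ of the control qubit has a slope of the magnitude in Eq.~(\ref{eq:codeslope}).

For finite $T_1$, relaxation is a Poisson process of depolarizing events. If $T_1\ge N^2T_2$, an event occurs with probability at most $n\tau/T_1=O(1/\ln N)$. Given the event times, $\omega$ enters only through Gaussian phases, whose total Fisher information is $n\tau/(2\gamma)$. The conditional slope is therefore at most $\sqrt{n\tau/(2\gamma)}=O(K\sqrt{\ln N}/\gamma)$, and relaxation changes the slope by $o(K/\gamma)$.

Finally, copy the value of $\sigma_y$ to the electron and read it $\lceil\sqrt N\rceil$ times. A threshold on the total count errs with probability $o(1)$, independently of $\omega$. Hence $F_N^{(3)}\ge[1-o(1)](1-\delta)^2K^2/\gamma^2$. Since $\delta$ is arbitrary, this is the lower bound in Eq.~(\ref{eq:main3}).

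\section{Upper bound for three levels}
\label{app:upper}

\subsection{A matrix inequality}

Let $A$ and $B$ be Hermitian matrices with spectra in $\{0,\pm1\}$, and put $Y=A-B$ and $H=(A+B)/2$. For $w=\operatorname{diag}(w_j)\ge0$ and $0<\theta\le1/2$ define
\begin{gather*}
d_{jk}=(w_j^\theta-w_k^\theta)(w_j^{1-\theta}-w_k^{1-\theta}),\qquad V=\Tr wY^2,\\
E_H=\sum_{jk}d_{jk}|H_{jk}|^2,\qquad E=E_H+V/2 .
\end{gather*}
We show that, in every dimension,
\begin{equation}
b(\theta)\,|\Tr wY|\le E,\qquad b(\theta)=[2-o(1)]\,\theta\ln(1/\theta),
\label{eq:matrix}
\end{equation}
where $o(1)$ depends only on $\theta\to0$.

Fix $R>1$. For $\lambda>0$ let $\Phi_\lambda=\max(1-\lambda/w,0)$, with value $0$ on the kernel of $w$. Let $Q_\lambda$ project on the indices with $w_j<\lambda/R$, and let $P_l$ project on the eigenvalue $l$ of $A$. Put
\[
M=\Phi_\lambda P_l,\qquad\xi=[A,\Phi_\lambda]P_l,\qquad\eta=YM .
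\]
Then $(A-l)M=\xi$ and $(B-l)M=\xi-\eta$. For $x,l\in\{0,\pm1\}$,
\[
(1-3l^2)(x-l)=(x-l)^2(x+2l).
\]
Apply this identity to $A$ and to $B$, multiply by $M^\dagger$ on the left and $M$ on the right, and subtract. With $B'=B+2l$,
\begin{equation}
(1-3l^2)M^\dagger YM=\xi^\dagger Y\xi+\xi^\dagger B'\eta+\eta^\dagger B'\xi-\eta^\dagger B'\eta .
\label{eq:identity}
\end{equation}
Here $|1-3l^2|\ge1$, $\|B'\|\le3$, $\|Y\|\le2$ and $\|M\|\le1$.

Let $\Pi$ project on the eigenvalues of $\xi^\dagger\xi$ above $R^{-1/2}$. Its rank is at most $R^{1/2}\|\xi\|_2^2$, so
\begin{equation}
|\Tr\Pi M^\dagger YM|\le R^{1/4}\|\xi\|_2\|\eta\|_2 .
\label{eq:large}
\end{equation}
On the complement we use Eq.~(\ref{eq:identity}). Split $Y=Q_\lambda YQ_\lambda+Q_\lambda^\perp Y+Q_\lambda YQ_\lambda^\perp$ in its first term, and note that $\|\xi\Pi^\perp\xi^\dagger\|_2\le R^{-1/4}\|\xi\|_2$. This gives
\begin{align}
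|\Tr\Pi^\perp M^\dagger YM|\le{}&2\|Q_\lambda\xi\|_2^2+2R^{-1/4}\|\xi\|_2\|YQ_\lambda^\perp\|_2\nonumber\\
&+6\|\xi\|_2\|\eta\|_2+3\|\eta\|_2^2 .
\label{eq:small}
\end{align}

Write $\langle\cdot\rangle=3\sum_l\int_0^\infty(\cdot)\,d\lambda$. Since $3\int\Phi_\lambda^2d\lambda=w$, we have $\langle\Tr M^\dagger YM\rangle=\Tr wY$ and $\langle\|\eta\|_2^2\rangle=V$. Also $\langle\|YQ_\lambda^\perp\|_2^2\rangle=9RV$. Put $I=\langle\|\xi\|_2^2\rangle$ and $J=\langle\|Q_\lambda\xi\|_2^2\rangle$. Adding Eqs.~(\ref{eq:large}) and~(\ref{eq:small}) and applying the Cauchy--Schwarz inequality gives
\begin{equation}
|\Tr wY|\le2J+(7R^{1/4}+6)\sqrt{IV}+3V .
\label{eq:IJV}
\end{equation}

It remains to bound $I$ and $J$. Direct integration gives
\[
I=\sum_{jk}k_{jk}|A_{jk}|^2,\qquad k_{jk}=\frac{(w_j-w_k)^2}{\max(w_j,w_k)},
\]
with $0/0=0$. The inequality $1-u^\alpha\ge\alpha(1-u)$ for $u,\alpha\in[0,1]$ shows that $k_{jk}\le2d_{jk}/\theta$. Also $k_{jk}\le w_j+w_k$. Using $A=H+Y/2$, we find $I\le4E_H/\theta+V\le4E/\theta$.

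Next, $Q_\lambda\Phi_\lambda=0$ implies $J\le\sum_{w_j<w_k/R}w_k|A_{jk}|^2$. On these pairs $d_{jk}\ge\beta w_k$, where $\beta=(1-R^{-\theta})(1-R^{\theta-1})$, and each pair occurs twice in $E_H$. Hence
\[
\sqrt J\le\sqrt{E_H/(2\beta)}+\sqrt V/2,\qquad 2J\le(1+1/\beta)E .
\]
With $V\le2E$, Eq.~(\ref{eq:IJV}) becomes $b|\Tr wY|\le E$ for
\[
1/b=1/\beta+7+(7R^{1/4}+6)\sqrt{8/\theta}.
\]
For small $\theta$ choose $R=\theta^{-2}\Lambda^{-8}$, where $\Lambda=\ln(1/\theta)$. Then $\beta=[2-o(1)]\theta\Lambda$, and the other terms of $1/b$ are $O(\theta^{-1}\Lambda^{-2})$. This proves Eq.~(\ref{eq:matrix}).

\subsection{Contraction at complex detuning}

Let a matrix $X$, not necessarily Hermitian, evolve by Eq.~(\ref{eq:master}) with complex $\omega$. We claim that its Schatten norm of order $q=1/(1-\theta)$ cannot increase in the strip $|\operatorname{Im}\omega|\le\gamma b(\theta)$. Control preserves the norm. Relaxation generates mixtures of unitary conjugations and cannot increase it.

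For the remaining terms take a singular value decomposition $X=Uw^{1-\theta}W^\dagger$. Put $A=U^\dagger ZU$, $B=W^\dagger ZW$ and $X^\sharp=Uw^\theta W^\dagger$. The derivative of $\|X\|_q^q/q$ is $\operatorname{Re}\Tr X^{\sharp\dagger}\dot X$. The signal contributes $\operatorname{Im}\omega\,\Tr wY$, and the dephasing contributes $-\gamma$ times
\begin{align*}
&\operatorname{Re}\Tr[Z,X^\sharp]^\dagger[Z,X]\\
&\quad=\Tr w(A^2+B^2)-2\operatorname{Re}\Tr w^\theta Aw^{1-\theta}B\\
&\quad=E+\tfrac12\sum_{jk}w_j^\theta w_k^{1-\theta}|Y_{jk}|^2\;\ge\;E .
\end{align*}
The claim follows from Eq.~(\ref{eq:matrix}).

An optical pulse replaces $X$ by one matrix for each report $x$,
\[
X_x=|0\rangle\langle0|\otimes\sum_m\Pr(x|m)\,\langle m|X|m\rangle .
\]
Taking diagonal blocks contracts the Schatten norm. The triangle and H\"older inequalities therefore give $\sum_x\|X_x\|_q\le3^\theta\|X\|_q$. In total dimension $D$ the initial state has norm $D^{-\theta}$, and $|\Tr X|\le D^\theta\|X\|_q$. The probabilities $p_x(\omega)$ of complete records are entire functions, and we conclude that
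\[
\sum_x|p_x(\omega)|\le3^{N\theta}\quad\text{for }|\operatorname{Im}\omega|\le\gamma b(\theta).
\]
On the real axis the sum equals $1$. Applying the three-lines theorem to finite combinations of the $p_x$ with unimodular coefficients yields, throughout the strip,
\begin{equation}
\sum_x|p_x(\omega)|\le e^{\sigma|\operatorname{Im}\omega|},\qquad
\sigma=\frac{N\theta\ln3}{\gamma b(\theta)}.
\label{eq:type}
\end{equation}
Choose $\theta=(\ln N)/N$. Then $\sigma=[1+o(1)]N\ln3/(2\gamma\ln N)$ and $\sigma\gamma b(\theta)\to\infty$.

\subsection{From analyticity to Fisher information}

It suffices to bound the contribution of any finite set of records with $p_x(0)>0$. Use the variable $y=\sigma\omega/2$. Equation~(\ref{eq:type}) holds on a disk $|y|\le\varrho$ with $\varrho\to\infty$, which we choose so that no $p_x$ vanishes on its boundary.

Since $p_x\ge0$ on the real axis, its nonreal zeros come in conjugate pairs and its real zeros have even order. Let $B_x$ be the finite Blaschke product of the disk formed from the zeros in the upper half plane and half of each real zero. Put $B_x^*(y)=\overline{B_x(\bar y)}$. The function $p_x/(B_xB_x^*)$ has no zeros in the closed disk, so
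\[
f_x=B_x\sqrt{p_x/(B_xB_x^*)}
\]
is analytic there. It satisfies $|f_x|^2=|p_x|$ on the real diameter and on the circle. The maximum principle, applied to $e^{\pm iy}\bm f$ in each half disk, shows that the vector $\bm f=(f_x)$ obeys $\|\bm f(y)\|\le e^{|\operatorname{Im}y|}$.

Integrate $\bm f(y)/(2\pi i\,y^2\cos y)$ around the largest square with corners $n\pi(\pm1\pm i)$, $n$ an integer, that fits in the disk. On this square $|\cos y|\ge e^{|\operatorname{Im}y|}/3$, so the integral has norm below $2/n$. The residue at $0$ is $\bm f'(0)$. The other residues have total norm at most $\sum_{k\in\mathbb Z}[(k+\frac12)\pi]^{-2}=1$. Hence $\|\bm f'(0)\|\le1+2/n$.

Finally, $p_x=|f_x|^2$ on the real axis implies $(\partial_yp_x)^2/p_x\le4|f_x'|^2$. Returning to $\omega$, we obtain
\[
\sum_x\frac{(\partial_\omega p_x)^2}{p_x}\bigg|_{\omega=0}\le\sigma^2(1+2/n)^2 .
\]
Since $n\to\infty$ with $N$, independently of the protocol, this is the upper bound in Eq.~(\ref{eq:main3}).

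\end{document}
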